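\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\zz{{\bf Z}}
\def\cc{{\bf C}}
\def\cs{\mathbin{\#}}
\def\U{\Upsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of Litherland's four-genus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Litherland, published by Livingston and Van Cott, says that the Tristram--Levine signatures determine the four-genus of $aT(2,k)\cs -bT(2,l)$. We prove it without recursion and without signatures of links. A single lattice point, chosen to minimize a linear form, supplies both a minimal genus surface and a signature that detects it. We also give short proofs of the other two theorems of Livingston and Van Cott, which involve the Upsilon function.
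\end{abstract}

\maketitle

\section{Introduction}

By the work of Kronheimer and Mrowka~\cite{km}, a positive torus knot $T(p,q)$ has smooth four-genus $(p-1)(q-1)/2$. No comparable formula is known for connected sums in which torus knots of both signs occur; partial results appear in~\cite{baader, feller2, fp}. Livingston and Van Cott~\cite{lvc} computed $g_4(aT(p,q)\cs -bT(p',q'))$, for all positive $a$ and $b$, in three families. Their lower bounds come from the signature function $\sigma_K$ and from the invariants $\tau(K)$ and $\U_K$.

The first of their three theorems, which has by far the longest proof, is due to Litherland. Our main purpose is to simplify that proof. We prove the other two theorems as well, and we use no result of~\cite{lvc}. Throughout, $a$ and $b$ are positive integers.

\begin{theorem}\label{thm:lith}
If $k$ and $l$ are odd and positive, then $K=aT(2,k)\cs -bT(2,l)$ satisfies
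$$g_4(K)=\max_{t\in[0,1]}\tfrac12|\sigma_K(t)|.$$
\end{theorem}

\begin{theorem}\label{thm:pqr}
Let $p,q,r$ be pairwise coprime positive integers with $p<q$ and $r<\frac{q}{q-p}$. Then $K=aT(p,qr)\cs -bT(q,pr)$ satisfies
$$g_4(K)=\begin{cases}
|\tau(K)| & \text{if } a\le b,\\
\frac p2|\U_K(\frac2p)| & \text{if } a\ge b.
\end{cases}$$
For $a=b$ we have $\tau(K)=-\frac p2|\U_K(\frac2p)|$. For $a>b$ and $r\ge2$ we have $|\tau(K)|<\frac p2|\U_K(\frac2p)|$.
\end{theorem}

\begin{theorem}\label{thm:mixed}
The knot $K=aT(3,4)\cs -bT(3,8)$ satisfies
$$g_4(K)=\begin{cases}
\max_{t\in(0,1]}\frac1t|\U_K(t)|=7b-3a & \text{if } a<2b,\\
\max_{t\in[0,1]}\frac12|\sigma_K(t)|=3a-5b & \text{if } a\ge 2b.
\end{cases}$$
\end{theorem}

The condition $r\ge2$ at the end of Theorem~\ref{thm:pqr} is left implicit in~\cite{lvc}. It is necessary: for $r=1$ the two torus knots coincide and the inequality becomes an equality.

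\subsection{Earlier work}
The only complete proof of Theorem~\ref{thm:lith} that we know is Litherland's, as presented in~\cite[Section 5]{lvc}. It enlarges the statement to include links and then follows the Euclidean algorithm for $k$ and $l$. The surfaces and the signatures each satisfy a recursion with three cases, and matching the two recursions takes a series of identities for a floor function with a parity constraint. We replace all of this with one minimization in $\zz^2$, which also gives a formula for the genus (Theorem~\ref{thm:formula}).

The ingredients have precedents. Livingston used band moves and convexity to treat $(k,l)=(7,11)$ in~\cite{liv1}, and he worked out further cases directly in~\cite{liv2}. Cutting a closed braid along bands is standard~\cite{baader, gg}. Our lattice lemma is a form of the classical duality between the Klein polygons of supplementary cones, for which see~\cite{pp}. What we add is the observation that one side of this duality describes the surfaces and the other describes the signatures.

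Theorem~\ref{thm:pqr} rests on a cobordism found by Baader~\cite[Proposition 1]{baader} from diagrams, and again by Feller~\cite{feller1} from a deformation of singularities. We construct it as a branched cover of an annulus. In place of the computation of $\U$ up to its second singularity in~\cite{lvc}, we need only two inequalities; these are also contained in work of Feller and Krcatovich~\cite[Section 2]{fk}. Our proof of Theorem~\ref{thm:mixed} is a condensed form of the one in~\cite{lvc}.

\subsection{Outline}
Sections~\ref{sec:sig} and~\ref{sec:ups} recall the lower bounds, and Section~\ref{sec:bands} recalls band moves. Theorem~\ref{thm:lith} is proved in Section~\ref{sec:lith}, using only Sections~\ref{sec:sig} and~\ref{sec:bands}. Theorems~\ref{thm:pqr} and~\ref{thm:mixed} are proved in Sections~\ref{sec:pqr} and~\ref{sec:mixed}.

\section{Review of signatures}\label{sec:sig}

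Let $V$ be a Seifert matrix of a knot $K$. For $t\in[0,1]$ and $\omega=e^{\pi it}$, let $\sigma_K(t)$ be the signature of $(1-\omega)V+(1-\overline\omega)V^{T}$. At the finitely many $t$ for which $\omega$ is a root of the Alexander polynomial, we take the limit from the right. The function $\sigma_K$ is additive under connected sum, satisfies $\sigma_{-K}=-\sigma_K$, and obeys the bound~\cite{levine, tristram}
\begin{equation}\label{eq:sigbound}
|\sigma_K(t)|\le 2g_4(K)\qquad\text{for all } t.
\end{equation}

The signatures of $T(2,k)$ are well known. They take a convenient form after the substitution $t=|1-2s|$.

\begin{lemma}\label{lem:sig}
Let $s\in(0,1)$ be irrational. There is a sign $\epsilon$, depending only on $s$, such that for all odd $k>0$,
$$\sigma_{T(2,k)}(|1-2s|)=\epsilon\,\bigl(k-1-2\lfloor ks\rfloor\bigr).$$
\end{lemma}

\begin{proof}
The standard Seifert matrix has size $k-1$, with $-1$ on the diagonal and $1$ just above it. Put $c=\cos\pi s$. The Hermitian matrix at $t=|1-2s|$ is tridiagonal, with diagonal entries $-4c^2$ and constant adjacent entries of modulus $2|c|$. Its eigenvalues are therefore
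$$4c\,\bigl(\cos(\pi j/k)-\cos \pi s\bigr),\qquad 1\le j\le k-1.$$
The factor in parentheses is positive for the $\lfloor ks\rfloor$ indices $j<ks$ and negative for the others. Take $\epsilon$ to be the sign of $-c$.
\end{proof}

\section{Review of $\tau$ and Upsilon}\label{sec:ups}

We use the following facts from~\cite{os, oss}.
\begin{itemize}
\item The invariants $\tau(K)$ and $\U_K(t)$ are homomorphisms on the concordance group.
\item $|\tau(K)|\le g_4(K)$, and $|\U_K(t)|\le t\,g_4(K)$ for $t\in[0,1]$.
\item $\U_K(t)=-t\,\tau(K)$ for small $t$.
\item For a positive torus knot, $\tau$ equals the Seifert genus.
\end{itemize}
We also use the semigroup formula of Borodzik and Livingston~\cite{bl}, in the form recorded in~\cite[Section 2]{fk}. Let $J=T(p,q)$ have genus $g$, and let $H_J(i)$ count the elements less than $i$ in the semigroup $\{xp+yq: x,y\in\zz_{\ge0}\}$. Then
\begin{equation}\label{eq:semigroup}
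\U_J(t)=-2\min_{i\in\zz}\Bigl\{H_J(i)+\tfrac t2(g-i)\Bigr\}\qquad\text{for } t\in[0,1].
\end{equation}

\section{Band moves}\label{sec:bands}

All band moves respect orientations. If $c$ band moves turn a knot $J$ into a knot $J'$, their trace is a connected cobordism of Euler characteristic $-c$, and so $2g_4(J\cs -J')\le c$. Adding or removing a crossing in a closed braid is one band move.

\begin{lemma}\label{lem:cut}
The link $T(p,c+d)$ can be turned into a connected sum of $T(p,c)$ and $T(p,d)$ by $p-1$ band moves.
\end{lemma}

\begin{proof}
Draw the closed $p$-braid around a point in the plane, with the braid for $T(p,c)$ on the left and the braid for $T(p,d)$ on the right. These are joined by $p$ concentric arcs above and $p$ below. Band the innermost upper arc to the innermost lower arc, then band the next pair, and stop when only the outermost pair remains. This is a diagram of the connected sum.
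\end{proof}

\section{Litherland's theorem}\label{sec:lith}

\subsection{Statement with a formula}
Replacing $K$ by $-K$ exchanges $(a,k)$ with $(b,l)$, so we may assume that $ak\ge bl$. Define
\begin{equation}\label{eq:N}
N=\min\Bigl\{\,am-bn \ :\ m,n\in\zz,\ \ m>0,\ \ \frac nl<\frac mk\,\Bigr\}.
\end{equation}
Each number in this set is positive, because $bn<bml/k\le am$. Thus $N$ is a positive integer. Theorem~\ref{thm:lith} is contained in the next statement.

\begin{theorem}\label{thm:formula}
Let $K=aT(2,k)\cs -bT(2,l)$, where $k$ and $l$ are odd and positive and $ak\ge bl$. Then
$$2g_4(K)=\max_{t\in[0,1]}|\sigma_K(t)|=ak-bl+a+b-2N.$$
\end{theorem}

\subsection{Key steps and proof of the theorem}
Put $D(x,y)=xk-yl$ and
$$C=\{(x,y): y\ge0,\ D(x,y)\ge0\}.$$
Notice that a nonzero lattice point of $C$ has $x\ge1$.

\begin{lemma}\label{lem:piece}
For every nonzero lattice point $(x,y)$ of $C$,
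$$2g_4\bigl(xT(2,k)\cs -yT(2,l)\bigr)\le xk-yl+x+y-2.$$
\end{lemma}

\begin{lemma}\label{lem:split}
The vector $(a,b)$ is a sum of $N$ nonzero lattice points of $C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $K$ as a connected sum of $N$ knots according to Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:piece} to each of them. Adding the bounds gives
$$2g_4(K)\le ak-bl+a+b-2N.$$

Now choose $m$ and $n$ attaining the minimum in~\eqref{eq:N}, with $m$ as small as possible. Then $n<l$. Otherwise $m>k$, and the integers $m-k$ and $n-l$ would be admissible and would give the value $N-(ak-bl)\le N$. Hence there is an irrational $s\in(0,1)$ with $n/l<s<m/k$. It satisfies $\lfloor ks\rfloor\le m-1$ and $\lfloor ls\rfloor\ge n$, so by Lemma~\ref{lem:sig},
$$\bigl|\sigma_K(|1-2s|)\bigr|\ \ge\ a(k+1-2m)-b(l-1-2n)\ =\ ak-bl+a+b-2N.$$
Together with~\eqref{eq:sigbound}, the two displayed inequalities prove the theorem.
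\end{proof}

\subsection{Proof of Lemma~\ref{lem:piece}}
If $y=0$, the Seifert genus gives the bound $x(k-1)\le xk+x-2$. Suppose that $y\ge1$. By Lemma~\ref{lem:cut}, applied repeatedly, $x-1$ band moves turn $xT(2,k)$ into $T(2,xk)$. Removing $xk-yl$ crossings gives $T(2,yl)$, and $y-1$ more band moves give $yT(2,l)$. The total number of moves is $xk-yl+x+y-2$. \qed

\subsection{Proof of Lemma~\ref{lem:split}}
Put $w=(a,b)$ and
$$Z=\{(x,y): y>0,\ D(x,y)<0\}.$$
Definition~\eqref{eq:N} says that $N$ is the minimum of $\det(w,z)$ over the lattice points $z=(n,m)$ of $Z$. Fix a minimizer $z$. It is primitive, since it could otherwise be divided by an integer. The line $\det(\,\cdot\,,z)=1$ therefore contains lattice points, spaced at steps of $z$. It also contains $w/N$.

If $w/N$ is a lattice point, take $N$ copies of it. If not, it lies strictly between lattice points $u$ and $v=u+z$ of the line, and so
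$$w=\alpha u+\beta v,\qquad \alpha,\beta>0,\qquad \alpha+\beta=N.$$
Since $\det(u,v)=1$, the coefficients are the integers $\alpha=\det(w,v)$ and $\beta=\det(w,-u)$. Both are less than $N$, so neither $v$ nor $-u$ lies in $Z$.

The point $v=(w+\alpha z)/N$ has positive second coordinate, so $v\notin Z$ forces $D(v)\ge0$. The point $u=(w-\beta z)/N$ has $D(u)>0$, so $-u\notin Z$ forces its second coordinate to be nonnegative. Thus $u$ and $v$ lie in $C$, and we take $\alpha$ copies of $u$ and $\beta$ copies of $v$. \qed

\subsection{An example}
For $K=7T(2,7)\cs -4T(2,11)$, the minimum is $N=2$, attained at $z=(3,2)$. The splitting is $(7,4)=(2,1)+(5,3)$, and Lemma~\ref{lem:piece} bounds the genera of the two pieces by $2$ and $4$. For $3/11<s<2/7$ the signature has absolute value $12$. Thus $g_4(K)=6$.

\section{The family determined by Upsilon}\label{sec:pqr}

Let $T=T(p,qr)$ and $T'=T(q,pr)$, with $p<q$ and $p,q,r$ pairwise coprime. If $g$ denotes the genus of $T$, then $T'$ has genus $g+\delta$, where
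$$\delta=\tfrac12(q-p)(r-1).$$

\begin{lemma}[Baader]\label{lem:baader}
$g_4(T\cs -T')\le\delta$.
\end{lemma}

\begin{proof}
Regard $S^3$ as the unit sphere in $\cc^2$, and let $I=[0,\pi/2]$. Rotating $T(p,q)$ sweeps out an embedded annulus $A\subset S^3\times I$, whose level at $\theta\in I$ is the curve
$$(z_1,z_2)=\tfrac1{\sqrt2}\bigl(\zeta^p\cos\theta-\zeta^q\sin\theta,\ \ \zeta^p\sin\theta+\zeta^q\cos\theta\bigr),\qquad |\zeta|=1.$$
The coordinate $z_1$ vanishes on $A$ exactly where $\theta=\pi/4$ and $\zeta^{q-p}=1$. At these points its derivatives with respect to $\theta$ and $\arg\zeta$ are $-\zeta^p$ and $\frac i2(p-q)\zeta^p$. Hence $A$ meets $\{z_1=0\}\times I$ transversely, in $q-p$ points.

The map $(z_1,z_2)\mapsto(z_1^r,z_2)/\|(z_1^r,z_2)\|$ is the $r$-fold cyclic cover $S^3\to S^3$ branched along $\{z_1=0\}$. Let $F$ be the preimage of $A$ under the product of this map with the identity of $I$. By transversality, $F$ is a smooth oriented surface. It is an $r$-fold cover of $A$, totally branched over $q-p$ points, so $\chi(F)=-(r-1)(q-p)=-2\delta$.

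The two ends of $A$ are torus knots whose coordinates $(z_1,z_2)$ have winding numbers $(p,q)$ and $(q,p)$. Their preimages are the knots $T(p,qr)$ and $T(q,pr)$. Every component of $F$ maps onto $A$, so $F$ is connected. It is therefore a cobordism of genus $\delta$ between $T$ and $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pqr}]
If $p=1$, the hypothesis forces $r=1$ and $K$ is trivial. Assume that $p\ge2$, so that $g>0$. Since $K$ is concordant to $b(T\cs -T')\cs(a-b)T$, Lemma~\ref{lem:baader} gives
\begin{equation}\label{eq:upper}
g_4(K)\le b\delta+|a-b|\,g.
\end{equation}
We have $\tau(K)=(a-b)g-b\delta$. For $a\le b$, its absolute value is the right side of~\eqref{eq:upper}, and this case is done.

Let $a\ge b$, and write $\phi(J)=-\frac p2\U_J(\frac2p)$. For a positive torus knot $J$, formula~\eqref{eq:semigroup} reads
$$\phi(J)=g_3(J)+\min_{i\in\zz}\{pH_J(i)-i\}.$$
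The semigroup of $T$ contains all nonnegative multiples of $p$, so $pH_T(i)\ge i$ for every $i$. Thus $\phi(T)\ge g$. For $T'$, take $i=(r-1)q$. The hypothesis on $r$ says that $i<pr$, so the elements of the semigroup below $i$ are all multiples of $q$, and $H_{T'}(i)=r-1$. Thus $\phi(T')\le(g+\delta)-2\delta=g-\delta$. It follows that
$$g_4(K)\ \ge\ \phi(K)\ \ge\ ag-b(g-\delta)\ =\ b\delta+(a-b)g,$$
and by~\eqref{eq:upper} equality holds throughout.

The last two assertions of the theorem follow on comparing this value with $\tau(K)=(a-b)g-b\delta$, since $\delta>0$ when $r\ge2$.
\end{proof}

\section{The mixed example}\label{sec:mixed}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By Lemma~\ref{lem:cut}, the knot $J=2T(3,4)\cs -T(3,8)$ has four-genus at most one. Since $K$ is concordant to $bJ\cs(a-2b)T(3,4)$,
$$g_4(K)\le b+3|a-2b|.$$
For $a<2b$ this bound is $7b-3a=-\tau(K)$, which equals $\U_K(t)/t$ for small $t$. For $a\ge2b$ it is $3a-5b$. This equals $\frac12|\sigma_K(1)|$, because the classical signatures of $T(3,4)$ and $T(3,8)$ are $-6$ and $-10$~\cite{glm}. In each case a lower bound for $g_4(K)$ meets the upper bound, so it is also the maximum appearing in the theorem.
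\end{proof}

\end{document}
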